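# A short proof of the reconstruction theorems for open Gromov–Witten invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blumberg and Tukachinsky proved that, when $H^*(X)$ is generated by divisors, the open WDVV equations determine the genus zero open Gromov–Witten invariants of a Lagrangian $L\subset X$ from a list of initial values. They also proved that a nonvanishing hypothesis shortens the list. We give a short proof of both theorems. Open WDVV says that the Hessian of the superpotential is an invariant form for a certain product. Evaluated on products of divisors, this expresses second derivatives through first derivatives. Each theorem then reduces to the invertibility of one matrix.

## 1. Introduction

Kontsevich and Manin [KM] showed that WDVV reconstructs the closed genus zero invariants of a manifold whose cohomology is generated by divisors. Open analogues are known for blowups of $\mathbb{C}P^2$ [HS], for $(\mathbb{C}P^n,\mathbb{R}P^n)$ with $n$ odd [ST], for quadrics [HT], and for the Chiang Lagrangian [H+].

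The general results, Theorems A and B below, are the main theorems of Blumberg and Tukachinsky [BT]. Theirs is the only earlier proof I know. It orders the invariants by energy, numbers of boundary and interior constraints, and degrees of the constraints. It then proves four reduction lemmas and an auxiliary lemma. These require five separate coefficient expansions of open WDVV, each followed by a case analysis.

**What is new.**

1. Both theorems follow from one matrix identity, equation (4), by induction on one integer. We do not order invariants by energy, and we never enumerate splittings of degrees or constraints.
2. The case $\ell'>1$ of Theorem B, which takes up much of the proof in [BT], never occurs.
3. The nonvanishing hypothesis of Theorem B can be weakened to the nonvanishing of a determinant (Theorem C). This covers the Chiang Lagrangian, which [BT] note lies outside their theorem.

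**Ideas from elsewhere.** The product $\circ$ used below is the known extension of quantum cohomology by a solution of open WDVV [A, BB]. It is a form of the relative quantum product of [ST]. Using generation under the quantum product in place of the cup product is familiar in the closed theory [HM, I, R]. The transfer of factors in the proof of Theorem B is the device of [KM]. The only reconstruction result we quote is the closed theorem of [KM], which [BT] quote for the same purpose.

## 2. Setting and statements

We use the setting of [BT, §§1–4]. Let $(X,\omega)$ be a closed symplectic manifold of dimension $2n$. Let $L$ be a closed, oriented, relatively spin Lagrangian with Maslov index $\mu$. Put $\Pi=H_2(X,L;\mathbb Z)/S_L$, where $S_L\subset\ker(\omega\oplus\mu)$ is a subgroup. The *energy* of $\beta\in\Pi$ is $\omega(\beta)$. Let $\hbar>0$ be a lower bound for the energies of nonconstant holomorphic spheres and disks.

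**Throughout, $H=H^*(X;\mathbb R)$ is generated by $H^2$.** In particular, all classes in $H$ have even degree.

### Constraints

Let $V=\ker\big(\int_L:H\to\mathbb R\big)$, and call the elements of $V^2$ *divisors*. The conventions of [BT, §2.2] are as follows.

- If $[L]=0$, then $V=H$ and interior constraints lie in $V\oplus\mathbb R\Gamma_\diamond$. The symmetry and wall-crossing axioms replace each $\Gamma_\diamond$ by a boundary point, up to sign.
- If $[L]\ne0$, then interior constraints lie in $V$, and $H=V\oplus\mathbb R\,\mathrm{PD}[L]$. This sum is orthogonal for the Poincaré pairing.

In both cases it suffices to compute the invariants with constraints in $V$, and the Poincaré pairing is nondegenerate on $V$. For $a,b\in V$, let $a\cdot b$ be the orthogonal projection of the cup product to $V$.

### Series

Let $\Lambda$ be the ring of real series $\sum_{\beta\in\Pi}c_\beta T^\beta$ with finitely many terms below each energy. We allow negative energies. The symbol $O(E)$ denotes an expression all of whose terms have energy at least $E$. For a divisor $D$, define an operator $\theta_D$ termwise by
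$$\theta_DT^\beta=\Big(\int_\beta D\Big)T^\beta .$$

Choose a homogeneous basis $e_0=\mathbf 1,e_1,\dots,e_\kappa$ of $V$, with coordinates $t_i$. Put $W=V\oplus\mathbb R\sigma$, where the new vector $\sigma$ has coordinate $s$. With $t=\sum t_ie_i$, the superpotential restricted to $W$ is
$$F=\sum_{\beta,k,\ell}T^\beta\frac{s^k}{k!\,\ell!}\,\mathrm{OGW}_{\beta,k}(t^{\otimes\ell})\ \in\ R:=\Lambda[[s,t_0,\dots,t_\kappa]].$$
Here $k$ is the number of boundary points. Write
$$\langle x,y\rangle=\partial_x\partial_yF\qquad(x,y\in W).$$

Let $\Phi\in R$ be the closed potential of [BT, §3], restricted to $V$. For $a,b\in V$, define $a*b\in V\otimes R$ by requiring $\int_X(a*b)\,c=\partial_a\partial_b\partial_c\Phi$ for all $c\in V$. Put $\sigma*x=x*\sigma=0$. Extend $*$ and $\langle\ ,\ \rangle$ to $W\otimes R$ by $R$-bilinearity. Constant spheres give the cup product, so
$$a*b=a\cdot b+O(\hbar)\qquad(a,b\in V).\tag{1}$$

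### Axioms

We assume that the invariants form a *Frobenius superpotential* in the sense of [BT, §4]. The remaining axioms there, restricted to $W$, read as follows. The terms containing their functional $P_{\mathbb R}$ vanish for constraints in $V$, by their choice of $P_{\mathbb R}$.

- **Open WDVV.** For $x,y,z\in W$,
$$\langle x,y*z\rangle-\langle x,\sigma\rangle\langle y,z\rangle=\langle x*y,z\rangle-\langle x,y\rangle\langle\sigma,z\rangle .$$
The second equation of [BT] is the case $z=\sigma$.
- **Unit.** $\partial_{\mathbf 1}F=-s$.
- **Divisor.** $\partial_DF=\theta_DF$ for every divisor $D$.
- **Zero and energy gap.** $F=-t_0s+O(\hbar)$.
- **Degree.** $\mathrm{OGW}_{\beta,k}(a_1,\dots,a_\ell)=0$ unless $n-3+\mu(\beta)+2\ell+k=kn+\sum|a_i|$.

### The theorems

There are three lists of initial values. In each, only the values allowed by the degree axioms can be nonzero.

- **(I)** The closed invariants $\mathrm{GW}_A(\gamma_1,\gamma_2,\gamma_3)$ with $|\gamma_3|=2$.
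- **(II)** The invariants $\mathrm{OGW}_{\beta,0}(e_i)$.
- **(III)** The invariants $\mathrm{OGW}_{\beta,k}$ with no interior constraints.

By linearity, the information in (II) does not depend on the basis.

**Theorem A.** *Every open invariant can be computed in finitely many steps from* (I), (II) *and* (III).

**Theorem B.** *Assume $S_L=\ker(\omega\oplus\mu)$. Suppose that $\mathrm{OGW}_{\beta',0}(a_1,\dots,a_{\ell'})\neq0$, where $\omega(\beta')=\hbar$, $\ell'\ge1$, and the $a_i\in V$ are homogeneous. Suppose also that $\mathrm{OGW}_{\beta',0}$ vanishes on fewer than $\ell'$ constraints from $V$. If $\ell'>1$ or $|a_1|=2n$, then only the values with $k\le1$ are needed in* (III).

The statement in [BT] also includes the given nonzero invariant among the initial values. We will see that it is already supplied by (II).

The first reconstruction theorem [KM, Theorem 3.1] says that, when $H$ is generated by $H^2$, all closed genus zero invariants are recursively computable from (I). We may therefore regard the product $*$ as known.

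We also need the generation hypothesis for $V$ rather than $H$. This is used without comment in [BT].

**Lemma 1.** *$V$ is spanned by $\mathbf 1$ and iterated $\cdot$-products of divisors.*

*Proof.* If $[L]=0$, this is the hypothesis on $H$. If $n=2$, then $V=\mathbb R\oplus V^2\oplus\mathbb R\,\omega^2$ and $\omega\in V^2$.

There are no other cases. The divisor axiom integrates each $D\in V^2$ over relative homology classes. A 2-cycle in $L$ represents the zero class, so $D|_L=0$ in $H^2(L;\mathbb R)$. If $n\ne2$, then $V^2=H^2$. Hence every class of positive degree restricts to zero on $L$, and $[L]=0$. ∎

## 3. A formula for the Hessian

Define a product on $W\otimes R$ by
$$x\circ y=x*y-\langle x,y\rangle\,\sigma .\tag{2}$$
Open WDVV says exactly that
$$\langle x\circ y,z\rangle=\langle x,y\circ z\rangle .\tag{3}$$
We will not need associativity of $\circ$. Define *words* recursively: $\mathbf 1$ and all divisors are words, and $u\circ v$ is a word whenever $u$ and $v$ are.

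Let $S\subset R$ be the $\mathbb R$-algebra generated by the structure constants of $*$ and the series $\theta_D\partial_xF$, for $D\in V^2$ and $x\in W$. Only *first* derivatives of $F$ enter this definition.

**Lemma 2.** *If $u$ is a word, then $u\in W\otimes S$, and $\langle u,x\rangle\in S$ for all $x\in W\otimes S$.*

*Proof.* For $x\in W$, the unit and divisor axioms give $\langle\mathbf 1,x\rangle\in\mathbb R$ and $\langle D,x\rangle=\theta_D\partial_xF$. So the claim holds for $\mathbf 1$ and for divisors.

Suppose it holds for $u$ and $v$. By (2), multiplication by $v$ preserves $W\otimes S$. Hence $u\circ v\in W\otimes S$, and (3) gives $\langle u\circ v,x\rangle=\langle u,v\circ x\rangle\in S$. ∎

The proof is constructive: it gives explicit polynomials in the generators of $S$.

**Proposition 3.** *Let $u_0,\dots,u_\kappa$ be words, and let $u_{\kappa+1}$ be either* (a) *the vector $\sigma$, or* (b) *a word. Let $U$ be the matrix with columns $u_0,\dots,u_{\kappa+1}$ in the basis $e_0,\dots,e_\kappa,\sigma$. Suppose that*
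$$\delta:=\det U\big|_{s=t=0}\in\Lambda$$
*has exactly one term of least energy. Then every open invariant can be computed in finitely many steps from* (I), (II) *and* (III). *In case* (b), *only $k\le1$ is needed in* (III).

*Proof.* We have $\delta=cT^\gamma(1-\varepsilon)$, where $c\ne0$ and all terms of $\varepsilon$ have positive energy. A geometric series inverts $\delta$. Thus $\det U$ is a power series with invertible constant term, and $U$ is invertible over $R$. Changing basis gives
$$\operatorname{Hess}F=(U^{-1})^{\mathsf T}\,G\,U^{-1},\qquad G=\big(\langle u_i,u_j\rangle\big).\tag{4}$$
By Lemma 2, every entry of $U$ and $G$ lies in $S$, except for the entry $\langle\sigma,\sigma\rangle=\partial_s^2F$ in case (a).

We now read (4) as a recursion for the Taylor coefficients of $F$, which are elements of $\Lambda$. The initial values give the coefficients of $1$, $s$ and the $t_i$. In case (a), they also give the coefficients of all powers of $s$.

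Give $s$ weight $2$ and each $t_i$ weight $3$, and suppose $F$ is known in weights less than $w$. Its first derivatives are then known through weight $w-4$, and $\partial_s^2F$ is known through weight $w-5$. Multiplying or inverting power series through a given weight uses only their terms through that weight. So (4) computes $\operatorname{Hess}F$ through weight $w-5$ in case (a), and through weight $w-4$ in case (b).

Consider a monomial of weight $w$ whose coefficient is not given initially. It is divisible by $st_i$ (weight $5$), by $t_it_j$ (weight $6$), or, in case (b), by $s^2$ (weight $4$). Its coefficient can therefore be read from the known part of the corresponding second derivative. This completes the induction on $w$.

Each Taylor coefficient is obtained by finitely many sums, products, operators $\theta_D$ and divisions by $\delta$. For each of these operations, the output below a given energy depends only on the inputs below some energy, where they are finite sums. Hence each invariant requires only a finite computation. ∎

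## 4. Proofs of the theorems

By Lemma 1, we may take $e_1,\dots,e_\kappa$ to be $\cdot$-products of divisors, with $e_\kappa$ spanning $H^{2n}$. Put $u_0=\mathbf 1$, and let $u_i$ be the word obtained from $e_i$ by replacing $\cdot$ with $\circ$.

The zero and energy gap axioms give
$$\langle V,V\rangle=O(\hbar),\qquad \langle a,\sigma\rangle=O(\hbar)\quad\text{for }a\in V\text{ of positive degree}.\tag{5}$$
By (1) and (5), $a\circ b=a\cdot b+O(\hbar)$ for $a,b\in V$. All structure constants of $\circ$ have nonnegative energy, so
$$u_i=e_i+O(\hbar)\qquad(0\le i\le\kappa).\tag{6}$$

**Proof of Theorem A.** Take $u_{\kappa+1}=\sigma$. By (6), $\delta=1+O(\hbar)$. Apply Proposition 3(a). ∎

**Proof of Theorem B.** We first show that $\ell'=1$. Let $a,b,c\in V$ have positive degree. By (1) and (5), open WDVV gives
$$\langle a,b\cdot c\rangle=\langle a\cdot b,c\rangle+O(2\hbar).$$
Since $\omega(\beta')<2\hbar$, it follows that
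$$\mathrm{OGW}_{\beta',0}(a,\,b\cdot c,\,\dots)=\mathrm{OGW}_{\beta',0}(a\cdot b,\,c,\,\dots).$$

Suppose $\ell'\geq2$. By the unit axiom, all the $a_i$ have positive degree. Using Lemma 1 and linearity, move factors from the second constraint to the first until the second is a divisor. Then remove it by the divisor axiom. This writes the given nonzero invariant as a linear combination of invariants of class $\beta'$ with $\ell'-1$ constraints. These all vanish, a contradiction.

Thus $\ell'=1$. The hypothesis now gives $|a_1|=2n$, so $\mathrm{OGW}_{\beta',0}(e_\kappa)\neq0$. Take
$$u_{\kappa+1}=\omega\circ u_\kappa=\omega*u_\kappa-\langle\omega,u_\kappa\rangle\sigma .$$
Since $\omega\cdot e_\kappa=0$, equations (1), (5) and (6) give, in blocks for $V\oplus\mathbb R\sigma$,
$$U=\begin{pmatrix}I+O(\hbar)&O(\hbar)\\ O(\hbar)&-\langle\omega,e_\kappa\rangle+O(2\hbar)\end{pmatrix}.$$
As $\langle\omega,e_\kappa\rangle=O(\hbar)$, we get $\det U=-\langle\omega,e_\kappa\rangle+O(2\hbar)$. By the divisor axiom,
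$$\delta=-\sum_\beta\Big(\int_\beta\omega\Big)\,\mathrm{OGW}_{\beta,0}(e_\kappa)\,T^\beta+O(2\hbar).$$

The term $\beta=\beta'$ is nonzero, since $\int_{\beta'}\omega=\hbar$. (For $n=1$ this integral depends on the splitting $V\oplus\mathbb R\Gamma_\diamond$. It is still nonzero by the divisor axiom, because $e_\kappa$ is then a multiple of $\omega$.)

Every class contributing to the sum has energy at least $\hbar$, and has $\mu(\beta)=n+1$ by the degree axiom. Since $\omega\oplus\mu$ is injective on $\Pi$, the only such class of energy $\hbar$ is $\beta'$. So $\delta$ has exactly one term of least energy. Apply Proposition 3(b). ∎

## 5. Complements

This section is not needed for Theorems A and B.

Blumberg and Tukachinsky ask in [BT, §1.6] for a general way to find an invariant whose nonvanishing makes the invariants in (III) computable. The determinant $\delta$ gives a sufficient criterion. By Lemma 2, it can be checked from the initial values alone.

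**Theorem C.** *Assume $S_L=\ker(\omega\oplus\mu)$. If some $\kappa+2$ words have determinant $\delta\ne0$ at $s=t=0$, then only the values with $k\le1$ are needed in* (III).

*Proof.* Give $T^\beta$ degree $\mu(\beta)$ and $\sigma$ degree $n+1$. The open and closed degree axioms say that $\circ$ is graded at $s=t=0$. Hence the words are homogeneous there, and so is $\delta$. Distinct classes in $\Pi$ with the same Maslov index have distinct energies. So Proposition 3(b) applies. ∎

**Example.** For the Chiang Lagrangian in $\mathbb{C}P^3$, we have $\Pi=\mathbb Z$, and a line has class $4$. Thus the hyperplane class $h$ satisfies $\theta_hT^d=\frac d4T^d$. The initial values, computed in [H+], are
$$\mathrm{OGW}_{1,1}=-3,\qquad \mathrm{OGW}_{1,0}(h^2)=\tfrac14,\qquad \mathrm{OGW}_{2,0}(h^3)=1 .$$
At $s=t=0$, formula (2) gives
$$h\circ h=h^2,\quad h\circ h^2=h^3-\tfrac1{16}T\sigma,\quad h\circ h^3=T^4\,\mathbf 1-\tfrac12T^2\sigma,\quad h\circ\sigma=\tfrac34T\sigma .$$
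Therefore $h^{\circ4}=T^4\,\mathbf 1-\frac{35}{64}T^2\sigma$. The words $\mathbf 1,h,\dots,h^{\circ4}$ have $\delta=-\frac{35}{64}T^2$, so Theorem C applies.

As a check, (3) gives $\langle h^{\circ4},\sigma\rangle=(\frac34T)^4\langle\mathbf 1,\sigma\rangle$, that is,
$$-T^4-\tfrac{35}{64}T^2\langle\sigma,\sigma\rangle=-\tfrac{81}{256}T^4 .$$
Hence $\mathrm{OGW}_{2,2}=-\frac54$, in agreement with [H+, Table 1].

**Remark (a wider divisor axiom).** The integrals $\int_\beta D$ in the axioms of [BT] are defined only when $D|_L=0$. One could widen the definition by letting $\int_\beta$ be any prescribed linear functional on $V^2$ with $\int_\beta\omega=\omega(\beta)$. This would admit $[L]\neq0$ with $n\ge4$, and only Lemma 1 would need a new proof.

Since $V^j=H^j$ for $j\ne n$, only degree $n+2$ would be in question. The lemma still holds for $n\geq6$, because $H^{n+2}=H^4H^{n-2}$. It also holds for Kähler $X$, because hard Lefschetz and $\omega\wedge\mathrm{PD}[L]=0$ give $H^{n+2}=\omega V^n$. We make no claim about this wider definition when $n=4$, $[L]\ne0$ and $X$ is not Kähler.
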